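\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\C{{\mathcal C}}
\newcommand{\Dfd}{{\mathcal D}_{\rm fd}}
\newcommand{\halg}{h_{\rm alg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Entropy of mutation loops]{Entropy of mutation loops:
a Gromov--Yomdin type theorem without sign stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
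A mutation loop of a quiver with potential defines a birational map, and it lifts in many ways
to an auto-equivalence of the perfect derived category of the Ginzburg dg algebra.
Ishibashi and Kano related the algebraic and the categorical entropy for sign-stable loops.

We remove this assumption. Every mutation loop has a nonzero power with a lift whose
categorical entropy equals both the algebraic entropy of that power and the logarithm of the
spectral radius on the Grothendieck group.
\end{abstract}
\maketitle

\section{Introduction}
A mutation loop $\phi$ of a quiver gives rise to two kinds of dynamical systems.
One is the cluster transformation, a birational map of a torus.
Its degree growth is measured by the algebraic entropy $\halg(\phi)$ of Bellon--Viallet
\cite{BV}, which was studied for such maps by Fordy--Hone \cite{FH}.
The other is categorical. If $\phi$ preserves a non-degenerate potential with Ginzburg dg
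algebra $\Gamma$, then each choice of a sign for every mutation lifts $\phi$ to an
auto-equivalence $\Phi$ of $\per\Gamma$ \cite{KY}. It has an entropy function $h_t(\Phi)$ in
the sense of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}.
Different lifts have different entropies, and the problem is whether $\halg(\phi)$ can be
realized categorically.

Earlier work treats sign-stable loops, a notion due to Ishibashi--Kano \cite{IK1}.
For such a loop the signs along tropical orbits stabilize, which singles out a lift.
They estimated the algebraic entropy by spectral radii of the resulting matrices, and Kano
\cite{Kan} computed the categorical entropy of the lift in the same terms.
Donaldson--Thomas transformations of acyclic quivers are treated in \cite{IK2}.
To our knowledge, the problem has been open for loops that are not sign-stable.

Our first result solves it up to passing to a power.
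Let $\rho(\Phi)$ be the spectral radius of $\Phi$ on $K_0(\per\Gamma)$.
\begin{thm*}[Theorem~\ref{main1}]
For each mutation loop $\phi$ preserving a non-degenerate potential, there are an integer
$q\neq0$ and a lift $\Phi$ of $\phi^q$ such that
\begin{equation}\label{eq-intro}
h_t(\Phi)=\log\rho(\Phi)=|q|\,\halg(\phi)\quad\text{for all }t\in\RR.
\end{equation}
One can take $q>0$ if the Jacobian algebra is finite dimensional, or if the exchange matrix
has nonzero determinant.
\end{thm*}
The first equality in \eqref{eq-intro} is the Gromov--Yomdin type equality proposed by
Kikuta--Takahashi \cite{KT}. It fails for general auto-equivalences of Calabi--Yau categories
\cite{Fan}. We do not know whether $q$ can always be taken positive, and the proof gives no
bound on $|q|$.

The second result recovers the algebraic entropy from the categorical side alone.
\begin{thm*}[Theorem~\ref{main2}]
If the Jacobian algebra is finite dimensional, then $\halg(\phi)$ is the minimum of
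$h_0(\Phi)/q$ over all $q\geq1$ and all lifts $\Phi$ of $\phi^q$ for which $h_t(\Phi)$ does
not depend on $t$.
\end{thm*}

We do not show that tropical signs stabilize.
Instead, we bound a tropical coordinate whenever it changes sign, using the categorical form
\cite{Pla2} of the $E$-invariant of Derksen--Weyman--Zelevinsky \cite{DWZ2}.
It follows that every recurrent limit of the orbits we consider has periodic signs, and
subadditive ergodic theory provides such a limit with maximal growth.
The entropy of the corresponding lift is then estimated by comparing dimensions of morphism
spaces with the Euler form, as in Kikuta--Shiraishi--Takahashi \cite{KST}.

\section{Preliminaries}
\subsection{Notation}
The base field is $\CC$. We write $[a]_+:=\max(a,0)$.
For a vector or a matrix, $\|\cdot\|$ is the sum of the absolute values of the entries.
The letter $K$ denotes positive constants which do not depend on the time variables and may
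change from line to line.

Fix a connected quiver $Q$ with vertices $1,\dots,n$, where $n\geq2$, without loops or
$2$-cycles. The entry $b_{ij}$ of its exchange matrix $B$ is the number of arrows $i\to j$
minus the number of arrows $j\to i$.

\subsection{Algebraic entropy of mutation loops}
A {\it mutation loop} is a sequence of vertices $\phi=(k_1,\dots,k_\ell)$ with
$\mu_{k_\ell}\cdots\mu_{k_1}(B)=B$.
One usually allows a permutation of the vertices at the end. It disappears in a suitable
power, so nothing is lost here.
Extend $k_s$ to $s\in\ZZ$ with period $\ell$, and define $B_s$ by $B_0=B$ and
$B_s=\mu_{k_s}(B_{s-1})$.
When we discuss the $s$-th step, $k$ stands for $k_s$ and $(b_{ij})$ for $B_{s-1}$.
This step defines the birational map
\begin{equation}\label{y-mut}
y'_k=y_k^{-1},\qquad y'_j=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\neq k).
\end{equation}
For $r\leq s$, let $\phi_{r,s}$ be the composition of the steps $r+1,\dots,s$.
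Its inverse $\phi_{s,r}$ is given by the reversed mutation sequence.
For $r,s\in\ZZ$, let $D(r,s)$ be the largest degree of a numerator or a denominator of a
component of $\phi_{r,s}$, written in lowest terms.

\begin{defn}[\cite{BV,IK1}]
The {\it algebraic entropy} of $\phi$ is
\[
\halg(\phi):=\lim_{m\to\infty}\frac1m\log D(0,m\ell).
\]
\end{defn}
The limit exists because $D$ agrees, up to a bounded factor, with the degree as a map of
projective space, which is submultiplicative.

We need the following facts on $c$-vectors and $F$-polynomials.
\begin{prop}\label{cluster}
The $j$-th component of $\phi_{r,s}$ is $y^{c_j}\prod_iF_i^{(B_s)_{ij}}$, where $c_j\in\ZZ^n$
and $F_j\in\ZZ[y_1,\dots,y_n]$ have the following properties.
\begin{enumerate}
\item For $s=r$ we have $F_j=1$. A mutation at $k$ changes only $F_k$, by the rule
\[
F_kF'_k=y^{[c_k]_+}\prod_iF_i^{[b_{ik}]_+}+y^{[-c_k]_+}\prod_iF_i^{[-b_{ik}]_+}.
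\]
\item Each $c_j$ is nonzero, and its entries are all non-negative or all non-positive.
Each $F_j$ has constant term $1$, and has a monomial with coefficient $1$ divisible by all
its other monomials.
\item The polynomials $F_1,\dots,F_n$ are pairwise coprime.
\item The number $d(r,s):=\sum_j\deg F_j$ satisfies $d(r,s)=d(s,r)$.
\end{enumerate}
\end{prop}
The formula for $\phi_{r,s}$ and (1) are from \cite{FZ}, and (2) is from \cite{DWZ2}.
By \cite{CK}, the $F$-polynomials of distinct non-initial cluster variables are irreducible
and distinct, which gives (3).
Statement (4) follows from the self-duality of $F$-matrices and their invariance under
$B\mapsto-B$ \cite{FG}.

\subsection{Tropical orbits}
For a sign $\eps$, let $E_{s,\eps}\in{\rm GL}(n,\ZZ)$ be the involution
\[
x'_k=-x_k,\qquad x'_j=x_j+[\eps b_{jk}]_+x_k\quad(j\neq k).
\]
It satisfies $E_{s,\eps}B_{s-1}E_{s,\eps}^{T}=B_s$.
The {\it tropical orbit} of $x(0)\in\RR^n$ is defined by
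\begin{equation}
u_s:=x(s-1)_{k_s},\qquad x(s):=E_{s,\sgn u_s}\,x(s-1),
\end{equation}
where either sign may be used if $u_s=0$.
By \eqref{y-mut} and induction, the $j$-th component $Y_j$ of $\phi_{0,s}$ satisfies
\begin{equation}\label{trop}
x(s)_j=\lim_{z\to+\infty}\frac{\log Y_j(z^{x(0)_1},\dots,z^{x(0)_n})}{\log z}.
\end{equation}

We write $x^\pm(s)$ and $u^\pm_s$ for the orbits of $\pm(1,\dots,1)$.
By \eqref{trop} and Proposition~\ref{cluster}~(2), $-x^-(s)_j$ is the sum of the entries of
$c_j$. Hence $|x^-(s)_j|=\|c_j\|$, and $u_s^-$ is a nonzero integer.
So is $u^+_s$, since the two orbits are exchanged by $(B,x)\mapsto(-B,-x)$.

\begin{defn}
A {\it word of length $m$} is a sequence of signs $w=(\eps_1,\dots,\eps_{m\ell})$. Set
\[
E_w:=E_{m\ell,\eps_{m\ell}}\cdots E_{1,\eps_1}.
\]
We call $w$ {\it admissible} if $w=(\sgn u_{j\ell+1},\dots,\sgn u_{(j+m)\ell})$ for some
$j\geq0$ and $u\in\{u^+,u^-\}$.
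\end{defn}

\begin{lem}[cf.\ \cite{FG}]\label{recursion}
Let $f(s)=(\deg F_j)_j$ be the vector of degrees of the $F$-polynomials of $\phi_{0,s}$.
For $s\geq1$ and either sign $\eps$, we have
\begin{equation}\label{eq-rec}
f(s)=E_{s,\eps}^T\,f(s-1)+\bigl([-\eps u^+_s]_++[-\eps u^-_s]_+\bigr)e_{k_s},
\end{equation}
where $e_1,\dots,e_n$ is the standard basis. Moreover, $|u^-_s|\leq d(0,s-1)+d(0,s)$.
\end{lem}
\begin{proof}
Put $y_1=\dots=y_n=z$ in Proposition~\ref{cluster}~(1).
The two terms on the right become monic, of degrees
\[
g_\eps=[-\eps u_s^-]_++\sum_i[\eps b_{ik}]_+f(s-1)_i\qquad(\eps=\pm).
\]
Their quotient is the $k$-th component of $\phi_{0,s-1}$, so $g_+-g_-=u_s^+$ by \eqref{trop}.
Therefore
\[
f(s-1)_k+f(s)_k=\max(g_+,g_-)=g_\eps+[-\eps u^+_s]_+ .
\]
This is \eqref{eq-rec}. The last assertion holds since $\max(g_+,g_-)\geq|u_s^-|$.
\end{proof}

\begin{lem}\label{degree}
Set $h:=\halg(\phi)$ and let $\eta>0$.
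\begin{enumerate}
\item If $\gamma\geq0$ and $d(0,s)\leq Ke^{\gamma s/\ell}$ for all $s\geq0$, then
$h\leq\gamma$.
\item Both $D(r,s)$ and $d(r,s)$ are at most $Ke^{(h+\eta)|s-r|/\ell}$ for all $r,s\in\ZZ$.
\item For admissible words $w$ of length $m$, we have $\|E_w^{\pm1}\|\leq Ke^{(h+\eta)m}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $D(0,s)\leq K(\|x^-(s)\|+d(0,s))$ and $\|x^-(s)\|\leq\|x^-(s-1)\|+K|u^-_s|$.
By Lemma~\ref{recursion},
\begin{equation}\label{D-by-d}
D(r,s)\leq K\Bigl(1+\sum_{i\text{ between }r\text{ and }s}d(r,i)\Bigr)
\end{equation}
for $r=0\leq s$, the endpoints being included in the sum. This proves (1).
Applying the same argument to the cyclic rotations of $\phi$ and to their reverses, we obtain
\eqref{D-by-d} for all $r,s$.

Mutation preserves connectedness, so $B_s$ has no zero row.
Thus Proposition~\ref{cluster}~(2) and (3) give $d(r,s)\leq nD(r,s)$.
For $r\leq s$, assertion (2) now follows from the definition of $h$, as $\phi_{r,s}$ differs
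from an iterate of $\phi_{0,\ell}$ by boundedly many mutations.
For $r>s$, it follows for $d$ from Proposition~\ref{cluster}~(4), and then for $D$ from
\eqref{D-by-d}.

An admissible word $w$ is the sign sequence of the tropical orbit of every $x$ in a non-empty
open set. Choose such an $x$ whose coordinates are linearly independent over $\QQ$.
For $s=m\ell$, the limit in \eqref{trop} is $\langle\alpha-\alpha',x\rangle$, where $\alpha$
and $\alpha'$ are exponents occurring in the numerator and the denominator of $Y_j$.
Hence the $j$-th row of $E_w$ is $\alpha-\alpha'$, and $\|E_w\|\leq2nD(0,m\ell)$.
The same argument for the reversed sequence at the point $E_wx$ gives
$\|E_w^{-1}\|\leq2nD(m\ell,0)$. So (3) follows from (2).
\end{proof}

\subsection{Ginzburg dg algebras}
From now on, $W$ is a non-degenerate potential on $Q$ \cite{DWZ1}.
We assume that $\phi$ {\it preserves} $W$, that is, $\mu_{k_\ell}\cdots\mu_{k_1}(Q,W)$ is right
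equivalent to $(Q,W)$. This is automatic when $Q$ has only one non-degenerate potential up to
right equivalence.
Fixing a right equivalence, we obtain complete Ginzburg dg algebras $\Gamma_s$ with
$\Gamma_{s+\ell}=\Gamma_s$. Set $\Gamma:=\Gamma_0$. The {\it Jacobian algebra} is
$H^0(\Gamma)$.

For each of these dg algebras, $P_1,\dots,P_n$ denote the indecomposable summands of the free
module, $S_1,\dots,S_n$ the simple modules, and $S:=\bigoplus_iS_i$.
We identify $K_0(\per\Gamma)$ with $\ZZ^n$ by the basis $[P_i]$.
Let $\Dfd\Gamma$ be the category of dg modules with finite dimensional total cohomology.
It is contained in $\per\Gamma$, and $\C:=\per\Gamma/\Dfd\Gamma$ is the cluster category.
Morphism spaces without a subscript are taken in the derived category.

\begin{prop}\label{ginzburg}
The following hold.
\begin{enumerate}
\item We have $H^p(\Gamma)=0$ for $p>0$. Each $X\in\per\Gamma$ has a minimal model, a finite
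iterated extension of the objects $P_i[p]$ in which $P_i[p]$ occurs $\dim\Hom(X,S_i[p])$
times.
\item For $L\in\Dfd\Gamma$ and $X\in\per\Gamma$, we have $\Hom(L,X)^*\cong\Hom(X,L[3])$.
\item There are equivalences $G_{s,\pm}:\per\Gamma_s\to\per\Gamma_{s-1}$ which preserve
$\Dfd$, send $P_j$ to $P_j$ for $j\neq k$, and give exact triangles
\[
G_{s,+}P_k\to\bigoplus_jP_j^{[b_{jk}]_+}\to P_k,\qquad
P_k\to\bigoplus_jP_j^{[-b_{jk}]_+}\to G_{s,-}P_k.
\]
They differ by the spherical twist along $S_k$, and hence induce isomorphic functors on the
cluster categories.
\item For any signs, the object $T=G_{1,\eps_1}\cdots G_{s,\eps_s}\Gamma_s$ satisfies
\[
\dim\Hom_\C(\Gamma,T[1])=\dim\Hom_\C(T,\Gamma[1])=d(0,s).
\]
\end{enumerate}
\end{prop}
For (1) and (2), see \cite{KY} and \cite[Section~2]{Pla1}.
For (3), see \cite{KY} and \cite[Section~7]{Kel}.
The two spaces in (4) are dual to each other \cite{Pla1}.
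The first is the direct sum of the representations of \cite{DWZ2} whose quiver Grassmannians
compute $F_1,\dots,F_n$, and so it has dimension $\sum_j\deg F_j$; see \cite{Pla2,Nag}.

\begin{defn}
For a word $w=(\eps_1,\dots,\eps_{m\ell})$, set
\[
\Phi_w:=G_{1,\eps_1}\cdots G_{m\ell,\eps_{m\ell}}.
\]
We call $\Phi_w$ a {\it lift} of $\phi^m$, and $\Phi_w^{-1}$ a lift of $\phi^{-m}$.
\end{defn}
The matrix of $G_{s,\eps}$ on Grothendieck groups is the involution $E_{s,\eps}$.
Therefore the matrix of $\Phi_w$ is $E_w^{-1}$.

An object $X\in\per\Gamma$ is {\it two-term} if $\Hom(X,S[p])=0$ for $p\neq0,1$.
Equivalently, $X$ is the cone of a radical morphism $X^{-1}\to X^0$ in $\add\Gamma$.
Two-term objects are closed under extensions.
The next three lemmas are essentially known (cf.\ \cite{Ami,DK,Nag,Pla1}), and we include
their short proofs.

\begin{lem}\label{extreme}
Let $X\in\per\Gamma$ be nonzero, and let $a$ and $b$ be the smallest and the largest $p$ with
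$\Hom(X,S[p])\neq0$.
Then $\Hom(X,\Gamma[p])=0$ for $p>b$, $\Hom(\Gamma,X[p])=0$ for $p>-a$, and
\begin{align*}
\dim\Hom(X,S[b])&\leq\dim\Hom(X,\Gamma[b]),\\
\dim\Hom(X,S[a])&\leq\dim\Hom(\Gamma,X[-a]).
\end{align*}
In particular, $X$ is two-term if and only if $\Hom(\Gamma,X[p])=\Hom(X,\Gamma[p+1])=0$ for
all $p\geq1$.
\end{lem}
\begin{proof}
The object $X$ is built from the $P_i[p]$ with $a\leq p\leq b$.
Hence $\Hom(X,N[p])=0$ whenever $p>b$ and $N$ has no cohomology in positive degrees.
This applies to $\Gamma$ and to the fibre of $\Gamma\to S$, so
$\Hom(X,\Gamma[b])\to\Hom(X,S[b])$ is surjective.
Also $H^p(X)=0$ for $p>-a$, so $\Hom(X,S[a])=\Hom_{H^0(\Gamma)}(H^{-a}(X),S)$.
\end{proof}

\begin{lem}\label{two-term}
For two-term objects $X,Y$ and a vertex $i$, we have
\begin{align*}
\dim\Hom(X,S_i[1])\cdot\dim\Hom(Y,S_i)&\leq\dim\Hom(X,Y[1])\\
&\leq\dim\Hom_\C(X,Y[1]).
\end{align*}
\end{lem}
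\begin{proof}
The space $\Hom(X,Y[1])$ is the quotient of $\Hom(X^{-1},Y^0)$ by the span of the morphisms
factoring through $X^{-1}\to X^0$ or $Y^{-1}\to Y^0$.
These morphisms are radical, which gives the first inequality.

A morphism $X\to Y[1]$ that vanishes in $\C$ factors through some $L\in\Dfd\Gamma$.
Since $\Hom(X,\tau_{\geq1}L)=0$, it factors through $\tau_{\leq0}L$, which is built from the
$S_j[p]$ with $p\geq0$.
For such $p$ we have $\Hom(S_j[p],Y[1])^*\cong\Hom(Y,S_j[p+2])=0$.
So the morphism is zero.
\end{proof}

For each of the two orbits, let $\Psi^\pm_s:=G_{1,\eps_1}\cdots G_{s,\eps_s}$ with
$\eps_r=\sgn u_r^\pm$, and set
\[
X_s^+:=(\Psi^+_s)^{-1}\Gamma,\qquad X_s^-:=(\Psi^-_s)^{-1}\Gamma[1],\qquad
T_s^\pm:=\Psi^\pm_s\Gamma_s.
\]
\begin{lem}\label{signs}
For $s\geq0$, the object $X_s^\pm\in\per\Gamma_s$ is two-term and has class $x^\pm(s)$.
The objects $T_s^+[1]$ and $T_s^-$ of $\per\Gamma$ are two-term.
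\end{lem}
\begin{proof}
The statement on classes is clear.
Suppose that $X=X^\pm_{s-1}$ is two-term.
Since $\Hom(X,X[1])=0$, Lemma~\ref{two-term} shows that $P_k$ does not occur in both $X^{-1}$
and $X^0$.
If $u_s^\pm>0$, then $X$ is built from $P_k$ and the objects $P_j$, $P_j[1]$ with $j\neq k$.
By Proposition~\ref{ginzburg}~(3), $G_{s,+}^{-1}$ sends all of them to two-term objects.
If $u^\pm_s<0$, the same holds with $P_k[1]$ and $G_{s,-}^{-1}$.
So $X_s^\pm$ is two-term by induction.
Applying $\Psi^\pm_s$ to the criterion in Lemma~\ref{extreme} gives the last assertion.
\end{proof}

\subsection{Categorical entropy}
Let $G$ be a split-generator of a triangulated category.
The complexity $\delta_t(G,X)$ is the infimum of $\sum_ie^{p_it}$ over all ways of writing an
object $X\oplus X'$ as an iterated extension of shifts $G[p_i]$.
The {\it entropy} of an auto-equivalence $\Phi$ is
\[
h_t(\Phi):=\lim_{N\to\infty}\frac1N\log\delta_t(G,\Phi^NG).
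\]
The limit exists and is independent of $G$ \cite{DHKK}.
For $X\in\per\Gamma$, set
\[
m_t(X):=\sum_{p\in\ZZ}\dim\Hom(X,S[p])\,e^{pt}.
\]
\begin{lem}\label{entropy}
For each lift $\Phi$, we have
\begin{equation}
h_t(\Phi)=\lim_{N\to\infty}\frac1N\log m_t(\Phi^N\Gamma)=h_{-t}(\Phi^{-1}|_{\Dfd\Gamma}).
\end{equation}
\end{lem}
\begin{proof}
The function $m_t$ is additive on direct sums and subadditive on exact triangles, and
$m_t(\Gamma[p])=ne^{pt}$. Together with Proposition~\ref{ginzburg}~(1), this gives
$m_t(X)/n\leq\delta_t(\Gamma,X)\leq m_t(X)$.
In the same way, composition series show that $\delta_t(S,L)$ agrees with
$\sum_p\dim H^{-p}(L)\,e^{pt}$ up to a factor $n$, for $L\in\Dfd\Gamma$.
For $L=\Phi^{-N}S$ this sum is $m_{-t}(\Phi^N\Gamma)$.
\end{proof}

\section{Entropy of lifts}
We now prove the main result.
\begin{thm}\label{main1}
There are an integer $q\neq0$ and a lift $\Phi$ of $\phi^q$ such that
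\begin{equation}
h_t(\Phi)=\log\rho(\Phi)=|q|\,\halg(\phi)\quad\text{for all }t\in\RR.
\end{equation}
If $\dim H^0(\Gamma)<\infty$ or $\det B\neq0$, then one can take $q>0$.
\end{thm}
By Lemma~\ref{entropy}, the restriction of $\Phi^{-1}$ to the $3$-Calabi--Yau category
$\Dfd\Gamma$ has the same entropy.

\subsection{Periodic admissible words}
\begin{lem}\label{sign-change}
Let $u\in\{u^+,u^-\}$ and $s,m\geq1$.
If $u_s$ and $u_{s+m\ell}$ have opposite signs, then
\begin{equation}
|u_s|\cdot|u_{s+m\ell}|\leq d(0,m\ell).
\end{equation}
\end{lem}
\begin{proof}
The two-term objects $X:=X^\pm_{s-1}$ and $Y:=X^\pm_{s-1+m\ell}$ both lie in
$\per\Gamma_{s-1}$. The $k_s$-th coordinates of their classes are $u_s$ and $u_{s+m\ell}$.
By Lemma~\ref{two-term}, the left-hand side is at most the dimension of $\Hom(X,Y[1])$ or of
$\Hom(Y,X[1])$, computed in the cluster category of $\Gamma_{s-1}$.

On cluster categories the functors do not depend on the signs.
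So $\Psi^\pm_{s-1+m\ell}$ agrees there with $\Phi_w\Psi^\pm_{s-1}$, for any word $w$ of length
$m$. It sends $(X,Y)$ to $(\Phi_w\Gamma,\Gamma)$ up to a common shift.
Both dimensions are therefore $d(0,m\ell)$ by Proposition~\ref{ginzburg}~(4).
\end{proof}

The next lemma says that, as long as some of the signs stay constant, the remaining terms of
the sequence $u$ evolve on their own.
\begin{lem}\label{determinism}
Let $I\subset\{1,\dots,\ell\}$, and fix signs $\eps_r$ for $r\in\{1,\dots,\ell\}\setminus I$.
There is a map $\Theta:(\ZZ^I)^n\to\ZZ^I$ with the following property.
Given a tropical orbit in $\ZZ^n$, put $U_i:=(u_{i\ell+r})_{r\in I}$.
If $u_{i\ell+r}$ has sign $\eps_r$ for all $r\notin I$ and $j\leq i\leq j+n$, then
\[
U_{j+n}=\Theta(U_j,\dots,U_{j+n-1}).
\]
\end{lem}
\begin{proof}
Put $\eps_r:=+$ for $r\in I$, and $L:=E_{(\eps_1,\dots,\eps_\ell)}$.
Whatever the sign of $u_s$ is, we have
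\[
x(s)=E_{s,+}\,x(s-1)+[-u_s]_+(b_{1k},\dots,b_{nk})^T.
\]
Use this formula at the steps in $I$, and the linear maps $E_{r,\eps_r}$ at the other steps.
We obtain integral vectors $v_r$, linear forms $\lambda_r$ and constants $a_{rr'}$, all
independent of the orbit, such that for $j\leq i\leq j+n$
\begin{align}
x((i+1)\ell)&=L\,x(i\ell)+\sum_{r\in I}[-u_{i\ell+r}]_+\,v_r,\label{state}\\
u_{i\ell+r}&=\lambda_r(x(i\ell))+\sum_{r'\in I,\,r'<r}a_{rr'}[-u_{i\ell+r'}]_+
\qquad(r\in I).\label{output}
\end{align}
Since \eqref{output} is triangular, $U_i$ and $\Lambda_i:=(\lambda_r(x(i\ell)))_{r\in I}$
determine each other.
Let $\sum_{i=0}^n\kappa_iz^i$, with $\kappa_n=1$, be the characteristic polynomial of $L$.
By \eqref{state} and the Cayley--Hamilton theorem, the vector
$\sum_{i=0}^n\kappa_i\,x((j+i)\ell)$ is a fixed function of $U_j,\dots,U_{j+n-1}$.
Applying the forms $\lambda_r$, we see that the same is true of $\Lambda_{j+n}$, and hence of
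$U_{j+n}$.
\end{proof}

An admissible word of length $m+m'$ is a concatenation of admissible words of lengths $m$ and
$m'$. Hence the limits
\begin{equation}
\beta_\pm:=\lim_{m\to\infty}\frac1m\log
\max\bigl\{\|E_w^{\pm1}\|\ :\ w\text{ admissible of length }m\bigr\}
\end{equation}
exist. They are non-negative.

\begin{prop}\label{periodic}
For each choice of the sign $\pm$, there is a word $v$, of some length $q\geq1$, such that all
its powers $v^N$ are admissible and the spectral radius of $E_v^{\pm1}$ is $e^{q\beta_\pm}$.
\end{prop}
\begin{proof}
Let $Z:=(\ZZ\setminus\{0\})\cup\{+\infty,-\infty\}$, with the order topology.
It is compact and metrizable, its finite points are isolated, and $\sgn$ is continuous on it.
Let $\sigma$ be the shift by $\ell$ places on the space of sequences $(\omega_s)_{s\geq1}$ in
$Z$, and let $\Omega$ be the closure of $\{\sigma^ju^+,\sigma^ju^-:j\geq0\}$.
For $\omega\in\Omega$, let $w_m(\omega)$ be the word formed by the signs of
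$\omega_1,\dots,\omega_{m\ell}$.
These are exactly the admissible words of length $m$.

The functions $g_m(\omega):=\log\|E_{w_m(\omega)}^{\pm1}\|$ are continuous and satisfy
$g_{m+m'}\leq g_m+g_{m'}\circ\sigma^m$.
For any such sequence over a continuous map of a compact metric space, one has
\[
\lim_{m\to\infty}\frac1m\max_\Omega g_m=\sup_\nu\,\inf_m\frac1m\int g_m\,d\nu,
\]
where $\nu$ runs over the invariant probability measures
(\cite{Sch}, \cite[Appendix~A]{Mor}).
The supremum is attained at some $\nu$, by upper semi-continuity.
By Kingman's subadditive ergodic theorem, $g_m/m$ converges $\nu$-almost everywhere to a
function with integral $\beta_\pm$. This function is at most $\beta_\pm$, so it equals
$\beta_\pm$ almost everywhere.
By the Poincar\'e recurrence theorem, we may therefore choose a recurrent point
$\omega\in\Omega$ with
\begin{equation}\label{max-growth}
\lim_{m\to\infty}g_m(\omega)/m=\beta_\pm.
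\end{equation}

Let $I$ be the set of $r\in\{1,\dots,\ell\}$ for which both signs occur in
$(\omega_{i\ell+r})_{i\geq0}$.
The bound in Lemma~\ref{sign-change} is independent of $s$, and $|u_s|\geq1$.
So two entries of $\omega$ with opposite signs and with indices congruent modulo $\ell$ are
both finite. Consequently $U_i:=(\omega_{i\ell+r})_{r\in I}$ lies in $\ZZ^I$ for all $i\geq0$.

On any finite range of indices, $\omega$ agrees with some $\sigma^ju^+$ or $\sigma^ju^-$ in all
its signs and in all its finite entries.
Hence Lemma~\ref{determinism} gives $U_{j+n}=\Theta(U_j,\dots,U_{j+n-1})$ for all $j\geq0$.
By recurrence, there is $q\geq1$ with $U_{q+i}=U_i$ for $0\leq i<n$.
Then $U_{q+i}=U_i$ for all $i$, and the signs of $\omega$ have period $q\ell$.
For $v:=w_q(\omega)$ we get $v^N=w_{Nq}(\omega)$, and \eqref{max-growth} gives the spectral
radius by Gelfand's formula.
\end{proof}

\subsection{Proof of Theorem~\ref{main1} in the general case}
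\begin{lem}\label{beta}
We have $\max(\beta_+,\beta_-)=\halg(\phi)$.
\end{lem}
\begin{proof}
The inequality $\leq$ is Lemma~\ref{degree}~(3).
Conversely, let $\gamma>\max(\beta_+,\beta_-)$, and put $E_s:=E_{s,\sgn u^+_s}$.
Up to boundedly many factors at its two ends, a product $E_s\cdots E_{r+1}$ is the matrix of
an admissible word. As the $E_s$ are involutions, we get
\[
\|E_s^T\cdots E_{r+1}^T\|=\|(E_s\cdots E_{r+1})^{-1}\|\leq Ke^{\gamma(s-r)/\ell}.
\]
Similarly $|u^\pm_r|\leq Ke^{\gamma r/\ell}$.
Since $f(0)=0$, iterating \eqref{eq-rec} yields
\[
d(0,s)=\|f(s)\|\leq\sum_{r=1}^s\|E_s^T\cdots E_{r+1}^T\|\,(|u_r^+|+|u_r^-|)
\leq Kse^{\gamma s/\ell}.
\]
Lemma~\ref{degree}~(1) shows that $\halg(\phi)\leq\gamma'$ for all $\gamma'>\gamma$.
\end{proof}

For admissible words, cancellation in the Euler form is controlled by $d$.
\begin{lem}\label{euler}
If $w$ is admissible of length $m$, then
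\begin{equation}
e^{-|t|}\,\|E_w^{\mp1}\|\leq m_t(\Phi_w^{\pm1}\Gamma)
\leq e^{|t|}\bigl(\|E_w^{\mp1}\|+4d(0,m\ell)\bigr).
\end{equation}
\end{lem}
\begin{proof}
Suppose that $w$ occurs after the time $j\ell$ in one of the two orbits, whose superscript we
omit. The auto-equivalence $\Psi_{j\ell}$ sends $(\Gamma,\Phi_w\Gamma)$ to
$(T_{j\ell},T_{(j+m)\ell})$.
By Lemma~\ref{signs}, these two objects are two-term after a common shift.
Hence, for $X=\Phi_w\Gamma$, both $\Hom(X,\Gamma[p])$ and $\Hom(\Gamma,X[p])$ vanish for
$p\geq2$. For $p=1$ they have dimension at most $d(0,m\ell)$, by Lemma~\ref{two-term} and
Proposition~\ref{ginzburg}~(4).
Applying $\Phi_w^{-1}$, we see that the same holds for $X=\Phi_w^{-1}\Gamma$.

By Lemma~\ref{extreme}, $\Hom(X,S[p])$ vanishes for $|p|\geq2$ and has dimension at most
$d(0,m\ell)$ for $p=\pm1$.
Put $a_{ij}^p:=\dim\Hom(\Phi_w^{\pm1}P_j,S_i[p])$.
The $(i,j)$ entry of $E_w^{\mp1}$ is $a_{ij}^0-a_{ij}^1-a_{ij}^{-1}$. Therefore
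\[
\|E_w^{\mp1}\|\leq m_0(X)\leq\|E_w^{\mp1}\|+2\sum_{i,j}(a^1_{ij}+a^{-1}_{ij})
\leq\|E_w^{\mp1}\|+4d(0,m\ell).
\]
Finally, $e^{-|t|}m_0(X)\leq m_t(X)\leq e^{|t|}m_0(X)$.
\end{proof}

By Lemma~\ref{beta}, we can choose the sign so that $\beta_\pm=\halg(\phi)$.
Take $v$ and $q$ as in Proposition~\ref{periodic}, and set $\Phi:=\Phi_v^{\mp1}$.
This is a lift of $\phi^{\mp q}$ with matrix $E_v^{\pm1}$, so
$\log\rho(\Phi)=q\,\halg(\phi)$.
Apply Lemma~\ref{euler} to the words $v^N$.
Together with Lemma~\ref{entropy} and Lemma~\ref{degree}~(2) and (3), it gives
\[
\log\rho(\Phi)\leq h_t(\Phi)\leq q\,\halg(\phi)\quad\text{for all }t\in\RR.
\]
This proves the first assertion of Theorem~\ref{main1}.

The exponent can be taken positive as soon as $\beta_-=\halg(\phi)$.
If $\det B\neq0$, then $E_wBE_w^T=B$ gives $(E_w^{-1})^T=B^{-1}E_wB$.
So $\beta_-=\beta_+$, and the condition holds.
\qed

\subsection{The case of a finite dimensional Jacobian algebra}
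Assume that $\dim H^0(\Gamma)<\infty$.
Then $\C$ has finite dimensional morphism spaces, and each of its objects is the cone of a
morphism in $\add\Gamma$ \cite{Ami,KY}.

\begin{lem}\label{finite}
There is $\tau>0$ such that, for all $X\in\per\Gamma$,
\[
\dim\Hom_\C(X,\Gamma[1])\leq K\bigl(m_\tau(X)+m_{-\tau}(X)\bigr).
\]
\end{lem}
\begin{proof}
Put $a_p:=\dim\Hom_\C(\Gamma[p],\Gamma[1])$.
In $\C$, write $\Gamma[2]$ and $\Gamma[-1]$ as cones of morphisms in $\add\Gamma$.
Shifting these triangles, we see that $a_{p+2}$ and $a_{p-1}$ are at most $K(a_p+a_{p+1})$.
So $a_p\leq Ke^{\tau|p|}$ for some $\tau>0$, and the lemma follows from
Proposition~\ref{ginzburg}~(1).
\end{proof}

The object $T_s^-$ is two-term and satisfies $\Hom(T_s^-,T_s^-[1])=0$.
By Lemma~\ref{two-term}, one of $\Hom(T_s^-,S_i)$ and $\Hom(T_s^-,S_i[1])$ vanishes for each
$i$. So $m_0(T_s^-)$ is the norm of the matrix of $\Psi_s^-$.
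For $\gamma>\beta_-$, Proposition~\ref{ginzburg}~(4) and Lemma~\ref{finite} now give
\[
d(0,s)\leq Km_0(T_s^-)\leq Ke^{\gamma s/\ell}.
\]
By Lemma~\ref{degree}~(1) and Lemma~\ref{beta}, we obtain $\beta_-=\halg(\phi)$.
This completes the proof of Theorem~\ref{main1}.
\qed

\begin{thm}\label{main2}
If $\dim H^0(\Gamma)<\infty$, then $\halg(\phi)$ is the minimum of $h_0(\Phi)/q$ over all
$q\geq1$ and all lifts $\Phi$ of $\phi^q$ for which $h_t(\Phi)$ does not depend on $t$.
\end{thm}
\begin{proof}
The value $\halg(\phi)$ is attained by Theorem~\ref{main1}.
Let $\Phi$ be any lift as in the statement, and let $\gamma>h_0(\Phi)/q$.
Write $s=Nq\ell+r$ with $0\leq r<q\ell$.
By Proposition~\ref{ginzburg}~(4) and (1),
\[
d(0,s)=\dim\Hom_\C(\Phi^NT_r^-,\Gamma[1]),\qquad
m_t(\Phi^NT_r^-)\leq m_t(T_r^-)\,m_t(\Phi^N\Gamma).
\]
Since $h_\tau(\Phi)=h_{-\tau}(\Phi)=h_0(\Phi)$, Lemmas~\ref{finite} and \ref{entropy} give
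$d(0,s)\leq Ke^{\gamma s/\ell}$.
Hence $\halg(\phi)\leq\gamma$ by Lemma~\ref{degree}~(1).
\end{proof}

\begin{rem}
The condition on $t$ cannot be dropped.
Let $Q$ consist of three arrows $1\to2$, and let $\phi=(2,1)$ (cf.\ \cite{IK2}).
The lift $\Phi_{(-,-)}$ sends $\Gamma$ to $\Gamma[1]$, so its entropy is $h_t=t$, which
vanishes at $t=0$.
On the other hand, $u^+_1=1$, $u^+_2=4$ and $u^+_{s+1}=3u^+_s-u^+_{s-1}$, so all $u_s^+$ are
positive, and $x^-(2)=x^+(0)$.
The matrix $E_{(+,+)}$ has trace $7$ and determinant $1$.
Thus $\halg(\phi)=\log\frac{7+3\sqrt5}{2}>0$ by Lemma~\ref{beta}.
\end{rem}

\end{document}
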